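\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Stab}{\textup{Stab}}
\newcommand{\Aut}{\textup{Aut}}

\title{Distinguishing group actions by orbit sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a finite group $\Gamma$ act on a finite set $X$. A labelling of $X$ is
{\em distinguishing} if every group element that preserves it acts
trivially. The distinguishing number is the fewest labels with which this
can be achieved.

We list the points of $X$ in any order and label each by the size of its
orbit under the stabilizer of the earlier points. This labelling is always
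distinguishing, and for a faithful action its labels multiply to $|\Gamma|$.

This gives a short proof of Tymoczko's theorem: if $|\Gamma|=n!$ and the
distinguishing number is $n$, then $\Gamma$ acts as the full symmetric group
on an orbit of size $n$ and, unless $n=2$, fixes every other point. The
exception for $n=2$, absent from the original statement, is necessary.
\end{abstract}

\section{Introduction}

Five identical keys hang on a ring, and their owner wants to mark them so
that they can be told apart however the ring is turned or flipped. She picks
a key and writes on it the number of positions to which it could be moved,
which is $5$. Holding that key in place, she does the same for its neighbor.
Only a flip is still available, so she writes $2$. With two keys held nothing
can move, and each remaining key gets a $1$. The marks $5,2,1,1,1$ do tell
the keys apart. Moreover their product is $10$, the number of symmetries of
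the ring.

The problem of marking keys led Albertson and Collins \cite{AC} to define the
distinguishing number $D(G)$ of a graph $G$. This is the fewest labels in a
vertex labelling that no automorphism but the identity preserves. Tymoczko
\cite{T} carried the definition over to group actions. Her main theorem
\cite[Theorem 2.15]{T} describes the actions of a group of order $n!$ that
have distinguishing number $n$, and it settles a conjecture from \cite{AC}.
Its proof rests on a recursive labelling algorithm and eight preliminary
results. It then identifies the successive stabilizers by induction, and
builds a second labelling to rule out further nontrivial orbits.

In this paper we prove the theorem from one lemma, which says that the
key owner's rule works for every group action. Since the labels are
themselves the factors of the group order, the hypotheses of the theorem
determine them. Since the points may be taken in any order, the conclusion
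can be read from the first two labels. We use only the orbit-stabilizer
formula and the fact that transpositions generate the symmetric group.

Several ingredients are older. Chains of point stabilizers, and the product
formula for the group order that comes with them, are standard; see Sims
\cite{S}. The idea of bounding the group order by multiplying the sizes of
strictly nested orbits is in \cite[Theorem 2.10 and Corollary 2.11]{T}, where
it is traced to Albertson, Collins, and Kleitman. The closest later work we
know is that of Ji \cite[Section 3.3]{J} on actions of $S_n$ with
distinguishing number $n-1$. He runs Tymoczko's algorithm one point at a
time, compares products of distinct orbit sizes with $n!$, and exchanges the
order in which two points are stabilized. In constraint and integer
programming, symmetry is broken by imposing inequalities between each point
of a stabilizer chain and the rest of its orbit \cite{P, LO}. What we add is
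the observation that the orbit sizes themselves satisfy these inequalities
strictly, and so can serve as the labels. We have not seen this labelling
elsewhere.

Section \ref{actions} constructs the labelling and proves Tymoczko's theorem
as Theorem \ref{main}. Section \ref{two} shows that the second half of the
original statement fails when $n=2$, and describes that case completely.
Section \ref{graphs} recovers the result for graphs.

\section{Distinguishing group actions}\label{actions}

In this section we define the labelling by orbit sizes, establish its two
properties, and deduce the main theorem.

Throughout, $\Gamma$ is a finite group acting on a finite nonempty set $X$,
not necessarily faithfully. The image of $x$ under $g$ is $g.x$ and the orbit
of $x$ is $\Gamma.x$. The subgroup fixing every point of $Y\subseteq X$ is
$\Stab(Y)$. A labelling is a map $\phi$ from $X$ to the positive integers,
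and $g$ preserves it if $\phi(g.x)=\phi(x)$ for all $x$. The labelling is
distinguishing if only elements of $\Stab(X)$ preserve it. The distinguishing
number $D_\Gamma(X)$ is the least number of different values taken by a
distinguishing labelling.

\begin{construction}\label{labelling}
List the points of $X$ in any order as $x_1,\ldots,x_m$. Let
$\Gamma_i=\Stab(\{x_1,\ldots,x_{i-1}\})$, so that $\Gamma_1=\Gamma$ and
$\Gamma_{m+1}=\Stab(X)$. Set
\[\phi(x_i)=|\Gamma_i.x_i|.\]
\end{construction}

For example, the usual action of $S_n$ on $n$ points receives the labels
$n,n-1,\ldots,1$. The graph made of two disjoint triangles has $72$
automorphisms. If its vertices are listed one triangle at a time, the first
triangle is labelled $6,2,1$ and the second $3,2,1$.

The following lemma is the only tool we need.

\begin{lemma}\label{product}
For every ordering of $X$, the labelling $\phi$ of Construction
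\ref{labelling} is distinguishing and satisfies
\[\prod_{x\in X}\phi(x)=\frac{|\Gamma|}{|\Stab(X)|}.\]
\end{lemma}

\begin{proof}
The orbit-stabilizer formula gives $\phi(x_i)=|\Gamma_i|/|\Gamma_{i+1}|$, so
the product telescopes.

Suppose $g\notin\Stab(X)$, and let $x_i$ be the first point that $g$ moves.
Then $g\in\Gamma_i$ and $g.x_i=x_j$ for some $j>i$. Hence
\[\Gamma_j.x_j\subseteq\Gamma_i.x_j=\Gamma_i.x_i.\]
The orbit on the left does not contain $x_i$, because $\Gamma_j$ fixes $x_i$.
Thus $\phi(g.x_i)<\phi(x_i)$, and $g$ does not preserve $\phi$.
\end{proof}

A product of $k$ different positive integers is at least $k!$, with equality
only when they are $1,\ldots,k$. So the bound of Albertson, Collins, and
Kleitman, in the form given in \cite[Corollary 2.12]{T}, is immediate.

\begin{corollary}\label{bound}
If $|\Gamma|\leq k!$ then $D_\Gamma(X)\leq k$.
\end{corollary}

\begin{proof}
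The labels of $\phi$ multiply to at most $k!$, so $\phi$ takes at most $k$
different values.
\end{proof}

The main theorem is the case of equality in this count.

\begin{theorem}[Tymoczko]\label{main}
Suppose $|\Gamma|=n!$ and $D_\Gamma(X)=n$. Then some orbit $O$ has $n$
points, and $\Gamma$ acts on $O$ as the full symmetric group. If $n\neq 2$
then $\Gamma$ fixes every point outside $O$.
\end{theorem}

\begin{proof}
If $n=1$ then $\Gamma$ is trivial and any orbit will do. Assume $n\geq 2$.

Order $X$ in any way and let $\phi$ be the labelling of Construction
\ref{labelling}. Some orbit carries at least $n$ different labels. Otherwise
we could rename the labels of each orbit separately, one-to-one, with numbers
from $\{1,\ldots,n-1\}$. This does not change which group elements preserve
the labelling, so it would give $D_\Gamma(X)<n$. These $n$ labels multiply to
at least $n!$, while by Lemma \ref{product} all the labels together multiply
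to $n!/|\Stab(X)|$. Therefore $\Stab(X)$ is trivial, and
\begin{itemize}
\item[$(*)$] for every ordering of $X$, one orbit has label set
$\{1,\ldots,n\}$ and all points outside that orbit have label $1$.
\end{itemize}

Since $D_\Gamma(X)>1$, there is an orbit $O$ with $|O|>1$. List any point $x$
of $O$ first. Its label is $|O|>1$, so $O$ is the orbit in $(*)$ and
$|O|\leq n$. As $O$ carries $n$ labels, $|O|=n$. Any point $y$ outside $O$
may be listed second, and then its label $|\Stab(x).y|$ is $1$ by $(*)$. In
other words,
\begin{itemize}
\item[$(**)$] a group element that fixes some point of $O$ fixes every point
outside $O$.
\end{itemize}

In particular $\Stab(O)=\Stab(X)$ is trivial, so the $n!$ elements of
$\Gamma$ can be identified with the $n!$ permutations of $O$. If $n\geq 3$
then each transposition fixes a point of $O$, and so by $(**)$ it fixes every
point outside $O$. The transpositions generate $\Gamma$, which finishes the
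proof.
\end{proof}

The converse also holds. If $\Gamma$ acts as the full symmetric group on an
orbit of size $n$ and fixes all other points, then a labelling is
distinguishing exactly when it is one-to-one on that orbit, so
$D_\Gamma(X)=n$.

\section{Distinguishing numbers for $S_2$ actions}\label{two}

Theorem \ref{main} is stated in \cite{T} without the condition $n\neq 2$ in
its last sentence. The next proposition shows that the condition cannot be
dropped, and gives the correct statement for that case.

\begin{proposition}
If $|\Gamma|=2$, then $D_\Gamma(X)=2$ if and only if at least one orbit has
two points.
\end{proposition}

\begin{proof}
Corollary \ref{bound} gives $D_\Gamma(X)\leq 2$. Every orbit has one or two
points, and a constant labelling is distinguishing exactly when every orbit
has one.
\end{proof}

For instance, the path on four vertices has automorphism group $S_2$,
distinguishing number $2$, and two orbits of size $2$. The argument in
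\cite{T} tacitly assumes $n\geq 3$ in its final step, where it places two
labels on a second orbit and concludes that $n-1$ labels suffice.

\section{Distinguishing graphs}\label{graphs}

We close with the conjecture of Albertson and Collins. It follows from
Theorem \ref{main} just as in \cite[Theorem 4.2]{T}. The path on four
vertices shows that $n=2$ must be excluded here too.

\begin{theorem}[Tymoczko]
Let $G$ be a graph with $|\Aut(G)|=n!$ and $D(G)=n$, where $n\neq 2$. Then
one vertex orbit induces $K_n$ or $\overline{K_n}$, and every other vertex is
fixed by all automorphisms.
\end{theorem}

\begin{proof}
Apply Theorem \ref{main} to the action of $\Aut(G)$ on the vertices. All
vertices outside the resulting orbit $O$ are fixed. Any pair of distinct
vertices of $O$ is carried to any other such pair by an automorphism, so
either all of these pairs are edges or none is.
\end{proof}

\begin{thebibliography}{AC}

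\bibitem[AC]{AC} M.~O. Albertson and K.~L. Collins, Symmetry breaking in
graphs, {\em Electron. J. Combin.} {\bf 3} (1996), \#R18.

\bibitem[J]{J} C. Ji, Distinguishing numbers and generalizations,
arXiv:1808.01074 (2018).

\bibitem[LO]{LO} L. Liberti and J. Ostrowski, Stabilizer-based symmetry
breaking constraints for mathematical programs, {\em J. Global Optim.}
{\bf 60} (2014), 183--194.

\bibitem[P]{P} J.-F. Puget, Breaking symmetries in all different problems, in
{\em Proceedings of IJCAI 2005}, 272--277.

\bibitem[S]{S} C.~C. Sims, Computational methods in the study of permutation
groups, in {\em Computational Problems in Abstract Algebra}, Pergamon,
Oxford, 1970, 169--183.

\bibitem[T]{T} J. Tymoczko, Distinguishing numbers for graphs and groups,
{\em Electron. J. Combin.} {\bf 11} (2004), \#R63; arXiv:math/0406542.

\end{thebibliography}

\end{document}
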